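# A short proof, and a correction, of the Banica–Nechita theorem on block-modified Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Banica and Nechita identifies the limiting spectrum of $(\mathrm{id}\otimes\varphi)W$, for a Wishart matrix $W$ and a map $\varphi$ given by a "strings and beads" diagram, as a free multiplicative convolution involving a compound free Poisson law. We give a short proof with no Wick expansion, no sums over partitions and no asymptotic freeness. Removing one column gives a recursion for the moments, and two linear conditions on the Choi matrix make this recursion scalar. We also show that the theorem is false as printed for one family of diagrams. We prove it for exactly the diagrams for which it is true, and we recover its abstract form in full.

## 1. Statements and previous work

### The formula

Fix $m,n\ge1$. Let $G$ be a $dn\times dm$ matrix of independent standard complex Gaussians, and let $W=GG^*/(dm)$. For a self-adjoint linear map $\varphi:M_n(\mathbb C)\to M_n(\mathbb C)$ put
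$$\tilde W=(\mathrm{id}\otimes\varphi)W,\qquad \Lambda=\sum_{a,c}e_{ac}\otimes\varphi(e_{ac}),\qquad D=\varphi(1),\qquad \delta=\operatorname{tr}D .$$
Here $\operatorname{Tr}$ is the trace and $\operatorname{tr}$ the normalized trace. Let $\rho$ and $\nu$ be the eigenvalue distributions of the self-adjoint matrices $\Lambda$ and $D$. The compound free Poisson law $\pi=\pi_{mn\rho}$ is the law with $R$-transform
$$R(y)=\sum_{k\ge1}\kappa_ky^{k-1},\qquad \kappa_k=mn\operatorname{tr}(\Lambda^k).$$
As in [BN], $\pi\boxtimes\nu$ is the distribution with moments $\tau((\alpha\beta)^p)$, where $\alpha,\beta$ are free with laws $\pi,\nu$. The formula of Banica and Nechita is
$$\delta m\tilde W\sim\pi_{mn\rho}\boxtimes\nu. \tag{$\star$}$$
It means that $\operatorname{tr}((\delta m\tilde W)^p)\to\tau((\alpha\beta)^p)$ for every $p$ as $d\to\infty$.

In [BN] this is convergence of expectations. We obtain convergence in every $L^r$, $r<\infty$. Since the limiting moments grow at most exponentially, the empirical eigenvalue distribution then converges weakly in probability.

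### The diagrams

We recall [BN, Definition 4.4]. Each of the two copies of $\mathbb C^n$ on which $\Lambda$ acts is a tensor product of smaller spaces, which we call *slots*. Let $I$ be the set of slots of the first copy (*inputs*) and $O$ that of the second (*outputs*). Slots of dimension 1 are discarded.

Each slot has a left leg, carrying its row index, and a right leg, carrying its column index. A *diagram* is a partition of the legs into blocks, where the legs of a block all have the same dimension. An entry of $\Lambda$ is a product of one factor for each block:

- A *through block* has legs on both sides. We assume it is *undecorated*: its factor is a constant times the Kronecker symbol that forces its indices to be equal.
- Any other block may carry "beads". We allow its factor to be any function of its indices.

In [BN] the blocks have even size, which we do not need. The diagram is *symmetric* if $\Lambda=\Lambda^*$ and the partition is invariant under left–right reflection.

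Suppose a through block of a symmetric diagram has its left legs in the set of slots $J$ and its right legs in the set of slots $K$. It is equal to its mirror image or disjoint from it, so $J=K$ or $J\cap K=\emptyset$. In the second case we call the two blocks a *swap*. It is an **output swap** if both $J$ and $K$ meet $O$.

### Results

The main theorem of [BN], Theorem 4.6, asserts $(\star)$ for every symmetric diagram with undecorated through blocks. **As printed, this is false**: Section 3 gives a counterexample with $n=4$ that can be checked by hand. The exact statement is the following.

**Theorem 1.** *Let $\Lambda\neq0$ be a symmetric diagram with undecorated through blocks, and let $m\ge1$. Then $(\star)$ holds if and only if the diagram has no output swap.*

The two blocks of a swap cross, so noncrossing diagrams are unaffected by the correction. So are the identity, the transposition, the trace map, the diagonal map and their tensor products.

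Theorem 1 comes from a criterion that does not mention diagrams. Let $T=\operatorname{Tr}\otimes\mathrm{id}$ be the partial trace over the first factor, so that $D=T(\Lambda)$. Let $P$ be the orthogonal projection onto the range of $\Lambda$. For a matrix $b$ on the second factor we write $b$ for $1\otimes b$.

**Theorem 2.** *Formula $(\star)$ holds whenever $\Lambda=\Lambda^*$ satisfies, for all $k\ge1$,*
$$\textbf{(a)}\quad T(\Lambda^k)\in\mathbb C D,\qquad\qquad\textbf{(b)}\quad PD^kP\in\mathbb C P .$$

Section 4 shows that this contains the abstract form of the main theorem, [BN, Theorem 4.1], which gives $(\star)$ for all "multiplicative" $\Lambda$.

### Previous work

The argument of [BN] expands the moments by Wick's formula and selects the noncrossing permutations by Biane's theorem. It compares the result term by term with the Nica–Speicher formula for $\boxtimes$. This leaves one identity for each noncrossing partition, which is checked through cycle-counting lemmas and a case analysis. Banica [B1] uses the same method for undecorated partitions, as does the recent account [B2, Chapter 16].

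Arizmendi, Nechita and Vargas [ANV] treat general unitarily invariant matrices, using asymptotic freeness and operator-valued free probability. They find an explicit limit under a "unitarity condition", which is (a) in the case where $D$ is a nonzero scalar. Nechita [N] upgrades this to strong convergence.

Removing one column is a classical device in the resolvent approach to the Marchenko–Pastur law [MP, SB, Y]. For sums of the form (1) below, the resulting matrix fixed-point equation is known; see Montanari and Saeed [MS] and the references there. Our recursion (2) is its power series form. The splitting of a diagram into symmetric blocks and mirror pairs is from [BN].

### What is new

We contribute the proof below, criterion (a)–(b) for nonscalar $D$, and the exact range of validity in Theorem 1. I have not found the last two in the literature.

The simplification has two sources. First, the recursion is proved by a direct induction on the moment, with no resolvent estimates, no concentration argument for traces and no uniqueness theorem. Second, the identities indexed by noncrossing partitions are replaced by (a) and (b). For diagrams these come down to the relations $\Delta^2=\Delta$ and $F^3=F$ for two explicit matrices.

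No result of the papers above is used. We use two textbook facts.

**(F1)** If $Z$ is a $d\times d'$ standard complex Gaussian matrix, then $\mathbb P(\|Z\|>2s)\le 9^{2(d+d')}e^{-s^2}$. This is the union bound over $\frac14$-nets of the two unit spheres [Ve, §4.4]. So if $d'=O(d)$, then $\|Z\|/\sqrt d$ is bounded in every $L^r$.

**(F2)** For a distribution $\mu$ with moments $\mu_p$ and $\mu_1\ne0$, let $\psi_\mu(z)=\sum_{p\ge1}\mu_pz^p$. Let $\chi_\mu$ be its inverse under composition, and let $S_\mu(t)=(1+t)\chi_\mu(t)/t$. Then $tS_\mu(t)$ is the inverse of $yR_\mu(y)$. If $\nu$ also has nonzero mean, then $S_{\mu\boxtimes\nu}=S_\mu S_\nu$, that is, $\chi_{\mu\boxtimes\nu}=S_\mu\,\chi_\nu$. These are identities of formal power series and need no positivity [Vo], [NS, Lecture 18].

## 2. The proof

### Step 1. Remove one column

Reshape the $j$-th column of $G$ into a $d\times n$ matrix by setting $(V_j)_{ia}=G_{ia,j}/\sqrt d$. Then $mW=\sum_j\sum_{a,c}V_je_{ac}V_j^*\otimes e_{ac}$. Writing $V_j$ also for $V_j\otimes1$, we get
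$$m\tilde W=\sum_{j=1}^{dm}V_j\Lambda V_j^*. \tag{1}$$

Define $n\times n$ matrices by $Q_0=1$ and
$$Q_p=m\sum_{k=1}^p\ \sum_{\substack{q_1,\dots,q_k\ge0\\ q_1+\dots+q_k=p-k}}T(\Lambda Q_{q_1}\Lambda Q_{q_2}\cdots\Lambda Q_{q_k}). \tag{2}$$
Below, $\to$ denotes convergence in every $L^r$, $r<\infty$. By Hölder's inequality it respects sums and products.

**Lemma 3.** *Let $X=\sum_{j=1}^{L}V_j\Lambda V_j^*$ with independent $V_j$ distributed as above, where $L/d\to m$. Then $d^{-1}T(X^p)\to Q_p$ for all $p\ge0$. In particular, $\operatorname{tr}((m\tilde W)^p)\to\operatorname{tr}Q_p$.*

*Proof.* With $H=[V_1\ \cdots\ V_L]$ we have $X=H(1_L\otimes\Lambda)H^*$. So $\|X\|$ is bounded in every $L^r$, by (F1).

We use induction on $p$, for all sequences $L=L(d)$ at once. The case $p=0$ is trivial. Let $p\ge1$, put $V=V_L$, and write $X=Y+V\Lambda V^*$. The matrix $Y$ is a sum of the same kind with $L-1$ terms, and it is independent of $V$.

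For a fixed $d\times d$ matrix $B$, each entry of $V^*BV-\operatorname{tr}(B)1_n$ has mean $0$ and variance $\operatorname{Tr}(B^*B)/d^2\le\|B\|^2/d$. Apply this, conditionally on $Y$, to the $n^2$ blocks of size $d\times d$ of $Y^q$. It shows that $V^*Y^qV-1\otimes d^{-1}T(Y^q)$ tends to $0$ in $L^2$. Being bounded in every $L^r$, it tends to $0$ in every $L^r$. The induction hypothesis for $Y$ now gives
$$V^*Y^qV\to Q_q\qquad(q<p).$$

Since $V$ acts only on the factor being traced out, it can be moved cyclically under $T$. Expanding $X^{p-1}=(Y+V\Lambda V^*)^{p-1}$ therefore gives
$$T(V\Lambda V^*X^{p-1})=\sum_{k=1}^p\ \sum_{q_1+\dots+q_k=p-k}T\big(\Lambda\,V^*Y^{q_1}V\cdots\Lambda\,V^*Y^{q_k}V\big)\ \to\ Q_p/m .$$

The $L$ matrices $T(V_j\Lambda V_j^*X^{p-1})$ all have the same distribution. By the triangle inequality in $L^r$, their average also tends to $Q_p/m$. This average is $L^{-1}T(X^p)$, and $L/d\to m$. ∎

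### Step 2. Solve the recursion (proof of Theorem 2)

If $\delta=0$, then $\alpha$ and $\beta$ are centered. So $\tau((\alpha\beta)^p)=0$ for $p\ge1$ by the definition of freeness, and $(\star)$ holds for any $\Lambda$.

Otherwise we may assume $\delta=1$, since multiplying $\Lambda$ by a real number $c\neq0$ dilates both sides of $(\star)$ by $c^2$. Then $\kappa_1=m$.

Take the trace in (a). Multiply (b) by $\Lambda$ and take the trace. This identifies the constants:
$$mT(\Lambda^k)=\kappa_kD,\qquad PbP=\operatorname{tr}(Db)\,P\quad\text{for } b\in\mathbb C[D].$$
Since $\Lambda=P\Lambda P$, for $b_1,\dots,b_k\in\mathbb C[D]$ we obtain
$$mT(\Lambda b_1\cdots\Lambda b_k)=\kappa_k\operatorname{tr}(Db_1)\cdots\operatorname{tr}(Db_{k-1})\,Db_k .$$
By induction, every $Q_p$ lies in $\mathbb C[D]$. In terms of the formal series
$$Q=\sum_{p\ge0}Q_pz^p,\qquad y=z\operatorname{tr}(DQ),\qquad u=zR(y),$$
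recursion (2) becomes
$$Q=1+uDQ. \tag{3}$$

Put $t=\operatorname{tr}Q-1$. Solving (3) gives $Q=(1-uD)^{-1}$, so $t=\psi_\nu(u)$. Taking the trace of (3) gives $t=yR(y)$. By (F2), these say that $\chi_\nu(t)=u$ and $S_\pi(t)=y/t=1/R(y)$. Hence
$$\chi_{\pi\boxtimes\nu}(t)=u/R(y)=z .$$
Thus $\psi_{\pi\boxtimes\nu}(z)=t=\sum_{p\ge1}\operatorname{tr}(Q_p)z^p$. By Lemma 3, this is $(\star)$. ∎

### Step 3. Check the diagrams (proof of Theorem 1, "if")

Up to constants, a through block of dimension $N$ with $J=K$ contributes the tensor factor $\Delta_J$ to $\Lambda$, and a swap contributes $F_{J,K}$, where
$$\Delta_J=\sum_{i=1}^Ne_{ii}^{\otimes J},\qquad F_{J,K}=\sum_{i,j=1}^Ne_{ij}^{\otimes J}\otimes e_{ji}^{\otimes K}.$$
We read $\Delta_\emptyset$ as the scalar $N$.

On the remaining slots every block lies on one side. Together these blocks contribute a function of the row indices times a function of the column indices, which is a matrix of rank one. We absorb all constants into this matrix. It is self-adjoint, because $\Lambda$ and the other factors are.

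Each factor has its own input and output slots, either of which may be absent. So $T$, $D=T(\Lambda)$, $P$, (a) and (b) make sense for each factor. For the whole diagram, $T(\Lambda^k)$ and $P$ are the tensor products of those of the factors. It therefore suffices to check (a) and (b) on each factor.

- **Rank one.** Here $\Lambda^k\in\mathbb C\Lambda$, which gives (a). Also $P$ has rank one, which gives (b).
- **$\Delta_J$.** This is a projection, which gives (a). We have $D=\Delta_{J\cap O}$, so $DP\in\mathbb CP$, which gives (b).
- **$F=F_{J,K}$, not an output swap**, say with $K\subset I$. We have $F^2=\Delta_J\otimes\Delta_K=P$ and $F^3=F$. Tracing out $K$ forces $i=j$, so $D=\Delta_{J\cap O}$. Also $T(F^2)=ND$, which gives (a). Again $DP\in\mathbb CP$, which gives (b).

Theorem 2 now yields $(\star)$. ∎

This completes the proof of the main theorem for all diagrams without an output swap.

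## 3. Every output swap gives a counterexample

*Proof of Theorem 1, "only if".* Each factor in Step 3 has nonzero trace; in particular $\operatorname{Tr}\Delta_J=\operatorname{Tr}F_{J,K}=N$. So we may normalize $\delta=1$.

Recursion (2) gives $Q_1=mD$, $Q_2=m^2D^2+mT(\Lambda^2)$, and
$$\operatorname{tr}Q_3=m^3\operatorname{tr}(D^3)+3m^2\operatorname{tr}\big(D\,T(\Lambda^2)\big)+\kappa_3 .$$
On the other hand, freeness gives
$$\tau((\alpha\beta)^3)=\kappa_1^3\operatorname{tr}(D^3)+3\kappa_1\kappa_2\,\delta\operatorname{tr}(D^2)+\kappa_3\,\delta^3. \tag{4}$$
Since $\kappa_1=m$ and $\kappa_2=m\operatorname{tr}T(\Lambda^2)$, the two agree exactly when
$$\theta(\Lambda):=\frac{\operatorname{Tr}(D)\,\operatorname{Tr}\big(D\,T(\Lambda^2)\big)}{\operatorname{Tr}(D^2)\,\operatorname{Tr}(\Lambda^2)}=1 .$$

The number $\theta$ is invariant under scaling and multiplicative over tensor factors. It equals $1$ on every factor that satisfies (a).

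For an output swap $F=F_{J,K}$ we have $T(F^2)=\Delta_{J\cap O}\otimes\Delta_{K\cap O}$. Moreover $D=F$ if $J\cup K\subset O$, and $D=\Delta_{(J\cup K)\cap O}$ otherwise. In both cases
$$D\,T(F^2)=D,\qquad \operatorname{Tr}D=N,\qquad \operatorname{Tr}(F^2)=N^2,\qquad \operatorname{Tr}(D^2)\ge N .$$
So $\theta(F)=1/\operatorname{Tr}(D^2)\le1/N<1$.

Hence $\theta(\Lambda)<1$ as soon as there is an output swap. Then $(\star)$ fails at the third moment, for every $m$, even in expectation. ∎

For these diagrams the correct limiting moments are still given by Lemma 3.

**An example independent of Section 2.** Take two input slots and two output slots, all of dimension 2. Let $J$ consist of the first input and the first output, and let $K$ consist of the other two slots. Then $\Lambda=F_{J,K}$ is a symmetric diagram with two blocks of size four and no beads. Its map is
$$\varphi(A)=\begin{pmatrix}a_{11}&0&0&0\\0&0&a_{23}&0\\0&a_{32}&0&0\\0&0&0&a_{44}\end{pmatrix},\qquad D=\operatorname{diag}(1,0,0,1),\qquad\delta=\tfrac12 .$$

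Take $m=1$. In terms of the $d\times d$ blocks of $W$,
$$\tilde W\cong W_{11}\oplus\begin{pmatrix}0&W_{23}\\W_{32}&0\end{pmatrix}\oplus W_{44}.$$
The cube of the middle summand has trace $0$. The outer summands are square Wishart matrices, whose third moment tends to the Catalan number $5$. So
$$\mathbb E\operatorname{tr}((\delta\tilde W)^3)\to\tfrac18\cdot\tfrac{5+5}4=\tfrac5{16}.$$

The nonzero eigenvalues of $\Lambda$ are $1,1,1,-1$, so $(\kappa_1,\kappa_2,\kappa_3)=(\frac12,1,\frac12)$. Formula (4) therefore predicts $\frac1{16}+\frac38+\frac1{16}=\frac12\neq\frac5{16}$.

The slip in [BN] is the index count in case (2) of the proof of Proposition 4.5. For this diagram and $p=1$, that count gives $\operatorname{Tr}\Lambda=N^2$, whereas $\operatorname{Tr}\Lambda=N$.

## 4. The abstract form of the theorem

This section is not needed for Theorem 1. Permutations appear here only because the hypothesis of [BN, Theorem 4.1] is stated in terms of them.

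Write $\Lambda=\sum\Lambda_{ab,cd}\,e_{ac}\otimes e_{bd}$. For permutations $\sigma,\omega$ of $\{1,\dots,p\}$ put
$$\operatorname{Tr}_{(\sigma,\omega)}(\Lambda)=\sum_{a_1,\dots,a_p}\ \sum_{b_1,\dots,b_p}\ \prod_{s=1}^p\Lambda_{a_sb_s,\,a_{\sigma(s)}b_{\omega(s)}} .$$
Let $\gamma=(1\,2\,\cdots\,p)$, and regard a noncrossing partition as the permutation that cycles each block in increasing order. The matrix $\Lambda$ is *multiplicative* [BN, Definition 4.2] if, for all $p$ and all noncrossing $\sigma$,
$$\operatorname{Tr}_{(1,1)}(\Lambda)\,\operatorname{Tr}_{(\sigma,\gamma)}(\Lambda)=\operatorname{Tr}_{(1,\sigma\gamma^{-1})}(\Lambda)\,\operatorname{Tr}_{(\sigma,\sigma)}(\Lambda).$$

**Corollary 4.** *A self-adjoint multiplicative $\Lambda$ with $\delta\ne0$ satisfies (a) and (b). Consequently $(\star)$ holds for every self-adjoint multiplicative $\Lambda$.*

*Proof.* The case $\delta=0$ of $(\star)$ was settled in Step 2. Otherwise rescale so that $\operatorname{Tr}\Lambda=\operatorname{Tr}D=1$. With products taken over cycles, the hypothesis reads
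$$\operatorname{Tr}_{(\sigma,\gamma)}(\Lambda)=\prod_{c\in\sigma\gamma^{-1}}\operatorname{Tr}(D^{|c|})\ \prod_{c\in\sigma}\operatorname{Tr}(\Lambda^{|c|}).$$

First let $\sigma$ consist of two intervals of lengths $k$ and $l$. Then $\sigma\gamma^{-1}$ is a transposition, so
$$\operatorname{Tr}\big(T(\Lambda^k)T(\Lambda^l)\big)=\operatorname{Tr}(D^2)\operatorname{Tr}(\Lambda^k)\operatorname{Tr}(\Lambda^l).$$
Expanding the square shows that the self-adjoint matrix $T(\Lambda^k)-\operatorname{Tr}(\Lambda^k)D$ has Hilbert–Schmidt norm $0$. This is (a).

Next let $i,j\ge0$ and $p=i+j+4$. Let $\sigma$ have the block $\{1,2,i+3,i+4\}$ and otherwise only singletons. The cycles of $\sigma\gamma^{-1}$ have lengths $1,1,i+1,j+1$, so
$$\operatorname{Tr}(\Lambda^2D^i\Lambda^2D^j)=\operatorname{Tr}(\Lambda^4)\operatorname{Tr}(D^{i+1})\operatorname{Tr}(D^{j+1}).$$
For $b=D^k-\operatorname{Tr}(D^{k+1})1$, bilinearity gives
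$$\operatorname{Tr}\big((\Lambda b\Lambda)^2\big)=\operatorname{Tr}(\Lambda^4)\,(\operatorname{Tr}(Db))^2=0 .$$
Since $\Lambda b\Lambda$ is self-adjoint, it vanishes. Hence $PbP=0$, which is (b). Theorem 2 now applies. ∎

## References

[ANV] O. Arizmendi, I. Nechita, C. Vargas, *On the asymptotic distribution of block-modified random matrices*, J. Math. Phys. 57 (2016); arXiv:1508.05732.

[B1] T. Banica, *Block-modified Wishart matrices: the easy case*, arXiv:1711.00433.

[B2] T. Banica, *Normal random variables*, arXiv:2609.06859.

[BN] T. Banica, I. Nechita, *Block-modified Wishart matrices and free Poisson laws*, Houston J. Math. 41 (2015); arXiv:1201.4792. Statements and numbering refer to the arXiv text.

[MP] V. A. Marchenko, L. A. Pastur, *Distribution of eigenvalues for some sets of random matrices*, Mat. Sb. 72 (1967), 507–536.

[MS] A. Montanari, B. Saeed, *Variational formulas for the spectrum of block Wishart matrices*, arXiv:2606.27774.

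[N] I. Nechita, *On the separability of unitarily invariant random quantum states – the unbalanced regime*, arXiv:1802.00067.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[SB] J. W. Silverstein, Z. D. Bai, *On the empirical distribution of eigenvalues of a class of large dimensional random matrices*, J. Multivariate Anal. 54 (1995), 175–192.

[Ve] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[Vo] D. Voiculescu, *Multiplication of certain non-commuting random variables*, J. Operator Theory 18 (1987), 223–235.

[Y] P. Yaskov, *A short proof of the Marchenko–Pastur theorem*, arXiv:1506.04922.
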